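# On-line predictive linear regression under approximate validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vovk, Nouretdinov and Gammerman showed that smoothed conformal predictors err independently in the on-line protocol, so that their frequency of error converges to the significance level $\epsilon$. We extend their theorem to arbitrary predictors based on sufficient statistics. If the probability of error at step $n$ is only known to be within $\delta_n$ of $\epsilon$, with $\delta_n$ non-increasing, we find necessary and sufficient conditions on $\delta_n$ for the convergence to be guaranteed. In the IID model the condition is $\delta_n=n^{-\omega(1)}$ for convergence in probability and $\delta_n=n^{-\omega(\log\log n)}$ for almost sure convergence; both come from a finite-sample exponential inequality that is optimal up to constants. In the multivariate Gaussian model, and in the Gauss linear model with a regular design, the two conditions are $\delta_n\to0$ and $\delta_n=(\log n)^{-\omega(1)}$. For Gaussian noise and unrestricted designs, no positive $\delta_n$ is small enough.

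## 1 Introduction

Let $\mathbf x_n\in\mathbb R^K$ and $y_n\in\mathbb R$, $n=1,2,\dots$, be explanatory vectors and responses, revealed one after another. Before seeing $y_n$ we must give a prediction region that misses it with a prescribed probability $\epsilon$. The classical assumption is
$$y_n=\alpha+\boldsymbol\beta\cdot\mathbf x_n+\xi_n,\tag{1}$$
where the $\xi_n\sim N(0,\sigma^2)$ are independent and $\alpha$, $\boldsymbol\beta$, $\sigma>0$ are unknown.

Vovk, Nouretdinov and Gammerman [22] study this problem in four models. The *Gauss linear model* is (1) with a fixed design $\mathbf x_1,\mathbf x_2,\dots$. The *IID–Gauss model* is (1) with IID explanatory vectors independent of the noise. The *MVA model* also requires these vectors to be Gaussian; we take their covariance matrix to be non-singular. The *IID model* says only that the pairs $(\mathbf x_n,y_n)$ are IID.

The main theorem of [22], their Theorem 1, passes from the probability of error to the frequency of error: the errors of a smoothed conformal predictor are independent, and so their frequency tends to $\epsilon$. Their Theorem 2 shows that, under bounded completeness, this accounts for the predictors that are exactly valid and *invariant*, that is, use the past only through a sufficient statistic. Approximate validity is set aside in [22] because it is hard to say how good the approximation has to be.

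This paper determines how good it has to be. Suppose the probability of error at step $n$ is within $\delta_n$ of $\epsilon$ throughout the model. Table 1 shows exactly when this forces the frequency of error of an invariant predictor to converge to $\epsilon$. The results of [22] correspond to $\delta_n=0$.

**Table 1.** Necessary and sufficient conditions on $\ell_n:=\log(1/\delta_n)$, for non-increasing $\delta_n$.

| Model | Convergence in probability | Almost sure convergence |
|---|---|---|
| IID | $\ell_n/\log n\to\infty$ | $\ell_n/(\log n\log\log n)\to\infty$ |
| Gauss linear, regular design | $\ell_n\to\infty$ | $\ell_n/\log\log n\to\infty$ |
| Gauss linear, worst design, $K\ge1$ | $\delta_n=0$ eventually | $\delta_n=0$ eventually |
| MVA | $\ell_n\to\infty$ | $\ell_n/\log\log n\to\infty$ |
| IID–Gauss, $K\ge1$ | $\delta_n=0$ eventually | $\delta_n=0$ eventually |

For example, in the IID model the accuracy $n^{-100}$ is not enough, whereas $e^{-(\log n)^2}$ is. In the MVA model $n^{-1/100}$ is enough.

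Current accounts of the independence theorem are [21], for on-line compression models, and [1, Chapter 8]; for models defined by group invariance see [16]. These results need the probability of error to equal $\epsilon$ *conditionally on the sufficient statistic*. Validity under all exchangeable distributions amounts to conditional validity, and this underlies the universality of conformal prediction (see [18]). A bound on the probability of error under the IID distributions alone is weaker. Vovk [19, 20] studies what the difference means for the efficiency of a single prediction. We know of no earlier study of what it means for the frequency of error.

There are two other routes to frequency guarantees. One is to feed past errors back into the predictor [10, 11], which gives up invariance. The other is to obtain coverage conditional on the training data from the stability of the underlying algorithm [17]. We use neither feedback nor stability.

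Section 2 introduces the protocol, and Section 3 states our extension of Theorem 1 of [22]. Sections 4–7 treat the IID, Gauss linear, MVA and IID–Gauss models, and Section 8 lists what remains open. The proofs are in Appendix A.

## 2 On-line protocol

Write $\zeta_n:=(\mathbf x_n,y_n)\in Z:=\mathbb R^K\times\mathbb R$. At step $n$ a *confidence predictor* computes a region $\Gamma_n\subseteq\mathbb R$, measurably, from $\zeta_1,\dots,\zeta_{n-1}$, $\mathbf x_n$ and a random number $\tau_n$. The $\tau_n$ are uniform on $[0,1]$, independent of each other and of the observations. Set
$$\operatorname{err}_n:=\mathbb I_{y_n\notin\Gamma_n},\qquad \operatorname{Err}_n:=\operatorname{err}_1+\dots+\operatorname{err}_n .$$
The significance level $\epsilon\in(0,1)$ is fixed unless we say otherwise.

### Sufficiency and invariance

As in [22], a model $\mathcal P$ comes with an *ATTS* (algebraically transitive and totally sufficient) sequence of statistics $S_n=S_n(\zeta_1,\dots,\zeta_n)$, with $S_0$ constant. This means that:

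- $S_n$ is sufficient;
- $S_n=F_n(S_{n-1},\zeta_n)$ for a measurable $F_n$;
- $(\zeta_1,\dots,\zeta_n)$ and $(\zeta_{n+1},\zeta_{n+2},\dots)$ are conditionally independent given $S_n$.

In particular, $(S_n)$ is a Markov chain under each $P\in\mathcal P$.

We use the statistics of [22]. In the IID model $S_n$ is the bag (multiset) of $\zeta_1,\dots,\zeta_n$. For the other models put $\mathbf z_i:=(1,\mathbf x_i')'$. Then $S_n$ consists of $\sum_{i\le n}y_i\mathbf z_i$, $\sum_{i\le n}y_i^2$, and a summary of $\mathbf x_1,\dots,\mathbf x_n$. The summary is the whole sequence in the Gauss linear model, its bag in the IID–Gauss model, and $\sum_{i\le n}\mathbf z_i\mathbf z_i'$ in the MVA model.

**Definition 1.** A confidence predictor is *invariant* if $\Gamma_n$ depends only on $(S_{n-1},\mathbf x_n,\tau_n)$.

Without some such restriction even exact validity says nothing about frequencies. A predictor could record whether the classical interval erred at one early step, and ever after output $\emptyset$ if it did and $\mathbb R$ if it did not.

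### Approximate validity

**Definition 2.** The *defect* of a predictor at step $n$ is $\sup_{P\in\mathcal P}|\mathbb P_P(\operatorname{err}_n=1)-\epsilon|$.

**Definition 3.** A non-increasing sequence $\delta_n\in[0,1]$ is *tolerable in probability* if every invariant predictor with defects at most $\delta_n$ satisfies $\operatorname{Err}_n/n\to\epsilon$ in probability under every $P\in\mathcal P$. It is *tolerable almost surely* if the same is true with almost sure convergence.

We keep the notation $\ell_n:=\log(1/\delta_n)\in[0,\infty]$.

## 3 Beyond conformal prediction

### Distortion

Fix a model with an ATTS sequence, a distribution $P\in\mathcal P$, and an invariant predictor. In this subsection the significance level may vary from step to step, and $\epsilon_1,\epsilon_2,\dots\in[0,1]$ are arbitrary reference values. Elsewhere $\epsilon_n=\epsilon$ by default. The *distortion* at step $n$ is
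$$g_n:=\mathbb P(\operatorname{err}_n=1\mid S_n)-\epsilon_n .$$
A small defect does not make $g_n$ small, since $g_n$ can oscillate. We therefore measure $g_n$ in a weaker sense. For a square-integrable function $v$ of $S_n$ put
$$\|v\|^2:=\mathbb Ev^2,\qquad \mathcal E_n(v):=\|v-\mathbb E(v\mid S_{n-1})\|^2 .$$

**Definition 4.** Let $b,\kappa\ge0$. The predictor is *$(b,\kappa)$-valid* at step $n$ under $P$ if
$$|\mathbb E(g_nv^2)|\le b+\sqrt{\kappa\,\mathcal E_n(v)}\tag{2}$$
for all functions $v$ of $S_n$ with $\|v\|=1$.

Here $\mathbb E(g_nv^2)$ is the excess probability of error after $P$ is reweighted by $v^2$. Thus (2) asks for approximate validity only under reweightings that are insensitive to the last observation.

**Theorem 1.** *Suppose an invariant predictor is $(b_n,\kappa_n)$-valid under $P$ at each step $n$. On an enlarged probability space there are independent $p_1,p_2,\dots$, uniform on $[0,1]$, such that $\operatorname{err}_n=\mathbb I_{p_n\le\epsilon_n+g_n}$ almost surely. For all real $\lambda_1,\dots,\lambda_N$,*
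$$\mathbb E\exp\sum_{n\le N}\lambda_ng_n\le\exp\sum_{n\le N}\Bigl(|\lambda_n|b_n+\frac{\kappa_n\lambda_n^2}{2}\Bigr).\tag{3}$$
*Moreover, for $t>0$ and $s:=\frac12(\sum_{n\le N}\lambda_n^2)^{1/2}+(\sum_{n\le N}\kappa_n\lambda_n^2)^{1/2}$,*
$$\mathbb P\Bigl(\sum_{n\le N}\lambda_n(\operatorname{err}_n-\epsilon_n)>\sum_{n\le N}|\lambda_n|b_n+ts\Bigr)\le e^{-t^2/2}.\tag{4}$$

A smoothed conformal predictor run at levels $\epsilon_n$ has $g_n=0$ [22, Lemma 1], and so is $(0,0)$-valid. In this case the theorem says that the errors are independent for every choice of levels, which is Theorem 1 of [22], and (4) is Hoeffding's inequality with its usual constant.

The representation by the $p_n$ uses the backward conditioning argument of [22]; the addition is the control of the distortions. The proof of (3) follows the Feynman–Kac method of Wu [23], and (2) is a discrete-time, non-stationary relative of the transportation-information inequalities of [12]. Bounds in terms of the spectral gap alone, as in [9], would not suffice. In the IID model the gap at step $n$ is of order $1/n$, which allows $\operatorname{Err}_N$ to fluctuate on the scale $N$. Most of our work goes into showing that a small defect makes $\kappa_n$ much smaller than the inverse gap.

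### Perturbed conformal predictors

All our negative results use one construction. Let $p_n^*(y)$ be the smoothed conformal $p$-value of a candidate response $y$, for any nonconformity measure [22, Section 3]. We only need that $p_n^*(y)$ depends on the past through $S_{n-1}$ and that $p_n^*(y_n)$ is uniform given $S_n$. Let $h_n$ be measurable functions of $S_n$ with values in $[-1,1]$, and let $\rho:=\epsilon(1-\epsilon)$. The *perturbed conformal predictor* is
$$\Gamma_n:=\bigl\{y:\ p_n^*(y)>\epsilon+\rho\,h_n\bigl(F_n(S_{n-1},(\mathbf x_n,y))\bigr)\bigr\}.\tag{5}$$
It is invariant, its distortion is $\rho h_n$, and its defect is at most $\sup_P|\mathbb E_Ph_n|$. Its regions are nested in $\epsilon$ and lie between the conformal regions at levels $2\epsilon-\epsilon^2$ and $\epsilon^2$.

## 4 The IID model

For $\delta\in[0,1]$ let $d$ be the largest element of $\{0,\dots,n\}$ with $(10n/d)^{4d}\delta\le1$, the power being read as $1$ when $d=0$. Put $D(n,\delta):=d+1$. With $\ell:=\log(1/\delta)$,
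$$D(n,\delta)\ge\min\Bigl(n,\frac{\ell}{4\log(10n)}\Bigr),\qquad D(n,\delta)\le1+\frac{\ell}{2\log n}\ \text{ if }\ell\le\sqrt n,\ n\ge2.\tag{6}$$
The first inequality follows from the maximality of $d$. For the second, note that $d\le\ell\le\sqrt n$, so that $\log(10n/d)\ge\frac12\log n$ when $d\geq1$.

The next theorem says that the errors at steps $N+1,\dots,2N$ are, in the worst case, worth about $D(2N,\delta)$ independent trials.

**Theorem 2.** *Consider the IID model.*

*(a) An invariant predictor whose defect at step $n$ is at most $\delta$ is $(\sqrt\delta,\,8n/D(n,\delta))$-valid at that step under every $P$. If its defects at steps $N+1,\dots,2N$ are at most $\delta$ and $D:=D(2N,\delta)\le N$, then for all $\eta>0$*
$$\mathbb P\Bigl(\Bigl|\frac{\operatorname{Err}_{2N}-\operatorname{Err}_N}{N}-\epsilon\Bigr|>\sqrt\delta+\eta\Bigr)\le2e^{-\eta^2D/50}.$$

*(b) There are $c,C>0$, depending only on $\epsilon$, with the following property. If $D:=D(2N,\delta)\le cN$, $0<\eta\le c$, and $Q$ is a non-atomic distribution on $Z$, then some perturbed conformal predictor with all defects at most $\delta$ satisfies, under $Q^\infty$,*
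$$\mathbb P\Bigl(\frac{\operatorname{Err}_{2N}-\operatorname{Err}_N}{N}-\epsilon\ge\eta\Bigr)\ge c\,e^{-C\eta^2D}.$$

Part (a) rests on a quantitative form of completeness: a small defect makes the low-order terms in the Hoeffding decomposition of $g_n$ small. The use of polarization for completeness goes back to Halmos [13]. For bounds on the whole function, with constants exponential in $n$, see Janson [15]. In part (b), $h_n$ is a clipped $U$-statistic with a random kernel of order proportional to $D$.

**Theorem 3.** *In the IID model, $(\delta_n)$ is tolerable in probability if and only if $\ell_n/\log n\to\infty$. It is tolerable almost surely if and only if $\ell_n/(\log n\log\log n)\to\infty$.*

Something survives with no assumption on the defects, provided step $n$ is given weight $1/n$.

**Corollary 1.** *Take any invariant predictor and any $P$ in the IID model. Let $\epsilon_n:=\mathbb P(\operatorname{err}_n=1)$ and $H_N:=\sum_{n\le N}1/n$. Then*
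$$\mathbb P\Bigl(\Bigl|\sum_{n\le N}\frac{\operatorname{err}_n-\epsilon_n}{n}\Bigr|>4t\sqrt{H_N}\Bigr)\le2e^{-t^2/2},\qquad t>0,$$
*and $H_N^{-1}\sum_{n\le N}(\operatorname{err}_n-\epsilon_n)/n\to0$ almost surely.*

Thus one-sided bounds on the probability of error, such as the bound $2\epsilon$ for the jackknife+ [3], carry over to the logarithmic frequency of error. The almost sure statement is in the spirit of almost sure central limit theory [4].

## 5 The Gauss linear model

Here the design is fixed, and the supremum in Definition 2 is over $\alpha,\boldsymbol\beta,\sigma$. Call the design *regular* if
$$\frac1n\sum_{i\le n}\mathbf z_i\mathbf z_i'=V+O(n^{-\gamma_0})$$
for a positive definite $V$ and some $\gamma_0\in(0,1]$. This always holds when $K=0$. By the Marcinkiewicz–Zygmund law of large numbers, it also holds for almost every IID design with a non-singular covariance matrix and a finite moment of order greater than $2$.

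**Theorem 4.** *Consider the Gauss linear model.*

*(a) For a regular design, $(\delta_n)$ is tolerable in probability if and only if $\delta_n\to0$, and tolerable almost surely if and only if $\ell_n/\log\log n\to\infty$.*

*(b) For every design, a sequence that is eventually zero is tolerable almost surely. If $K\ge1$, $x_{1,1}=1$ and $x_{n,1}=0$ for $n>1$, no other sequence is tolerable, even in probability.*

For the design in (b), $y_1$ can be read off from every $S_n$, so its influence need never fade.

## 6 The MVA model

**Theorem 5.** *In the MVA model, $(\delta_n)$ is tolerable in probability if and only if $\delta_n\to0$, and tolerable almost surely if and only if $\ell_n/\log\log n\to\infty$.*

In particular, let a predictor use the past only through the empirical means and covariances, and let its probability of error be uniformly $\epsilon+O(n^{-\gamma})$ for some $\gamma>0$. Then its frequency of error tends to $\epsilon$ almost surely. No smoothness of the predictor is needed.

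Theorems 4(a) and 5 are proved together, with Hermite expansions in place of the Hoeffding decomposition.

## 7 The IID–Gauss model

**Theorem 6.** *In the IID–Gauss model with $K\ge1$, $(\delta_n)$ is tolerable, in either sense, if and only if $\delta_n=0$ from some step on.*

This model lies between the MVA and IID models, yet tolerates less than either. There is no contradiction, since enlarging a model strengthens the assumption of a small defect as well as the conclusion. The counterexample uses an explanatory variable with extremely heavy tails, chosen according to $(\delta_n)$.

## 8 Conclusion

The frequency guarantee of [22] extends well beyond exactly valid predictors, and Table 1 shows how far. Our negative results concern the worst case, and a particular predictor may behave well even when its defects are not tolerable. We have not found the best constants in Theorem 2, nor the criteria for designs between the two extremes of Theorem 4.

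## Appendix A: Proofs of the theorems

### Proof of Theorem 1

**Lemma 1.** *Let $S_0,S_1,\dots,S_N$ be any Markov chain with $S_0$ constant, and let $g_n$ be bounded functions of $S_n$ satisfying (2) with constants $b_n,\kappa_n$. Then (3) holds.*

*Proof.* Put $u_N:=1$ and $u_{n-1}:=\mathbb E(e^{\lambda_ng_n}u_n\mid S_{n-1})$. By the Markov property, the constant $u_0$ is the left-hand side of (3). Write $e^{\lambda_ng_n}u_n=av$ with $a>0$ and $\|v\|=1$. Then
$$\|u_{n-1}\|^2=a^2(1-\mathcal E_n(v))\le a^2e^{-\mathcal E_n(v)}.$$
Jensen's inequality for the probability density $v^2$ gives
$$\|u_n\|^2=a^2\,\mathbb E(e^{-2\lambda_ng_n}v^2)\ge a^2e^{-2\lambda_n\mathbb E(g_nv^2)}.$$
Hence, by (2),
$$\log\frac{\|u_{n-1}\|^2}{\|u_n\|^2}\le2|\lambda_n|b_n+2|\lambda_n|\sqrt{\kappa_n\mathcal E_n(v)}-\mathcal E_n(v)\le2|\lambda_n|b_n+\kappa_n\lambda_n^2 .$$
Sum over $n$. ∎

This gives (3). Now adjoin further independent uniform variables $\tau_n'$. Let $\mathcal G_n$ be generated by $S_n$ and all $(\zeta_i,\tau_i,\tau_i')$ with $i>n$. These $\sigma$-algebras decrease, and $\operatorname{err}_n$ is $\mathcal G_{n-1}$-measurable by invariance. By total sufficiency, $\mathbb E(\operatorname{err}_n\mid\mathcal G_n)=f_n:=\epsilon_n+g_n$.

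Put $p_n:=f_n\tau_n'$ if $\operatorname{err}_n=1$, and $p_n:=f_n+(1-f_n)\tau_n'$ otherwise. Then $\operatorname{err}_n=\mathbb I_{p_n\le f_n}$ almost surely, and $p_n$ is uniform given $\mathcal G_n$. Since $p_{n+1},p_{n+2},\dots$ are $\mathcal G_n$-measurable, the $p_n$ are independent.

Conditioning on $\mathcal G_1,\mathcal G_2,\dots$ in turn and using Hoeffding's lemma, we get
$$\mathbb E\exp\sum_{n\le N}\lambda_n(\operatorname{err}_n-f_n)\le\exp\Bigl(\frac18\sum_{n\le N}\lambda_n^2\Bigr).\tag{7}$$
Let $s_1,s_2$ be the two terms of $s$. By (3), (7) and Hölder's inequality with conjugate exponents $p,q$, for $\theta\ge0$,
$$\log\mathbb E\exp\Bigl(\theta\sum\lambda_n(\operatorname{err}_n-\epsilon_n)\Bigr)\le\theta\sum|\lambda_n|b_n+\frac{\theta^2}{2}(ps_1^2+qs_2^2).$$
The infimum of $ps_1^2+qs_2^2$ is $s^2$, and Markov's inequality gives (4). ∎

### Three auxiliary lemmas

Let $I_k:=\{2^k+1,\dots,2^{k+1}\}$.

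**Lemma 2.** *For an invariant predictor, each of the following statements implies the next, with convergence understood throughout either in probability or almost surely:*
$$M_k:=2^{-k}\max_{m\in I_k}\Bigl|\sum_{2^k<n\le m}g_n\Bigr|\to0;\qquad\frac{\operatorname{Err}_n}{n}\to\epsilon;\qquad2^{-k}\sum_{n\in I_k}g_n\to0.$$

*Proof.* By (7) and the Borel–Cantelli lemma, the middle statement is equivalent to $n^{-1}\sum_{i\le n}g_i\to0$. This implies the last statement. It follows from the first because $0\le M_j\le1$ and, for $n\in I_k$, we have $n^{-1}|\sum_{i\le n}g_i|\le2^{-k}(1+\sum_{j\le k}2^jM_j)$. ∎

By (5) and Lemma 2, to show that $(\delta_n)$ is not tolerable it suffices to find functions $h_n$ of $S_n$ with $|h_n|\le1$ and $\sup_P|\mathbb E_Ph_n|\le\delta_n$ such that, under some $P$,
$$\bar h_k:=2^{-k}\sum_{n\in I_k}h_n\not\to0 .$$
Wherever $h_n$ is left unspecified below, it is $0$.

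**Lemma 3.** *Let $\psi(n)$ be $\log\log n$ or $\log n\log\log n$. If $\ell_n$ is non-decreasing and $\ell_n/\psi(n)\not\to\infty$, then for some $A$ the set $\mathcal K:=\{k\ge1:\ell_{2^{k+1}}\le A\psi(2^{k+1})\}$ satisfies $\sum_{k\in\mathcal K}1/k=\infty$.*

*Proof.* Choose $A$ so that $\ell_n\le A\psi(n)/3$ for infinitely many $n$. For each large such $n$, the set $\mathcal K$ contains all $k$ with $\sqrt n\le2^{k+1}\le n$. The sum of $1/k$ over these $k$ tends to $\log2$. ∎

**Lemma 4.** *If $|\sum_{j=0}^na_jt^j|\le1$ on $[0,1]$, then $|a_j|\le(en/j)^{2j}$ for $1\le j\le n$.*

*Proof.* V. A. Markov's inequality [6] says that a polynomial $q$ of degree at most $n$ bounded by $1$ on $[-1,1]$ satisfies there
$$|q^{(j)}|\le\frac{n^2(n^2-1)\cdots(n^2-(j-1)^2)}{1\cdot3\cdots(2j-1)}.$$
Rescaling to $[0,1]$ gives $|a_j|\le(2n)^{2j}/(2j)!\le(en/j)^{2j}$. ∎

### Proof of Theorem 2(a)

Let $P=Q^\infty$. We use the orthogonal Hoeffding decomposition $v=\sum_{A\subseteq\{1,\dots,n\}}v_A$ in $L^2(Q^n)$ (see [8]). The term $v_A$ depends only on the $\zeta_i$ with $i\in A$ and has mean zero in each of them. For a bounded symmetric $g$ we have $g_A=g^{(j)}(\zeta_i:i\in A)$, where $j=|A|$ and
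$$g^{(j)}(z_1,\dots,z_j):=\int g\;d\bigl[(\Delta_{z_1}-Q)\otimes\dots\otimes(\Delta_{z_j}-Q)\otimes Q^{n-j}\bigr].$$
Here $\Delta_z$ is the point mass at $z$. Put $g_{\le d}:=\sum_{|A|\le d}g_A$.

**Lemma 5.** *Let $g$ be bounded, measurable and symmetric, with $|\int g\,dR^n|\le\delta$ for every probability measure $R$. Then $\sup|g_{\le d}|\le(10n/d)^{2d}\delta$ for $0\le d\le n$.*

*Proof.* The case $d=0$ is clear. For any $R$, the polynomial $t\mapsto\int g\,d(Q+t(R-Q))^n$ is bounded by $\delta$ on $[0,1]$. Its $j$th coefficient is $\binom nj\int g^{(j)}dR^j$, which by Lemma 4 is at most $(en/j)^{2j}\delta$ in absolute value.

Fix $z_1,\dots,z_j$. For non-empty $B\subseteq\{1,\dots,j\}$ let $R_B:=|B|^{-1}\sum_{i\in B}\Delta_{z_i}$. By inclusion–exclusion,
$$j!\,g^{(j)}(z_1,\dots,z_j)=\sum_B(-1)^{j-|B|}|B|^j\int g^{(j)}dR_B^j .$$
Since $2^jj^j/j!\le(2e)^j$ and $2e^3<49$, we obtain $\binom nj\sup|g^{(j)}|\le(7n/j)^{2j}\delta$. This bound increases in $j\le n$, so
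$$\sup|g_{\le d}|\le(d+1)(7n/d)^{2d}\delta\le(10n/d)^{2d}\delta.\qquad∎$$

**Lemma 6.** *Let $g$ be symmetric, with $|g|\le1$ and $|g_{\le d}|\le b$. Then $g$ satisfies (2) with $\kappa=8n/(d+1)$.*

*Proof.* Let $v$ be symmetric with $\|v\|=1$, and put $w:=\sum_{|A|\le d/2}v_A$. By symmetry, $\mathbb E(v\mid S_{n-1})=\mathbb E(v\mid\zeta_1,\dots,\zeta_{n-1})$ and, as in [7, 8],
$$\mathcal E_n(v)=\sum_{A\ni n}\|v_A\|^2=\sum_A\frac{|A|}{n}\|v_A\|^2\ge\frac{d+1}{2n}\|v-w\|^2 .$$
The square $w^2$ is a sum of integrable functions of at most $d$ observations each. The bounded function $g-g_{\le d}$ has zero conditional mean given any $d$ observations. Therefore $|\mathbb E(gw^2)|=|\mathbb E(g_{\le d}w^2)|\le b$. Finally,
$$|\mathbb E(g(v^2-w^2))|\le\|v-w\|\,\|v+w\|\le2\|v-w\|\le\sqrt{8n\,\mathcal E_n(v)/(d+1)}.\qquad∎$$

A version of $g_n$ that serves for all $Q$ is obtained by averaging $\operatorname{err}_n-\epsilon$ over $\tau_n$ and over the orderings of $\zeta_1,\dots,\zeta_n$. It satisfies the assumption of Lemma 5. For $d=D(n,\delta)-1$ that lemma gives $|(g_n)_{\le d}|\le\sqrt\delta$, and Lemma 6 proves the first claim.

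If $D=D(2N,\delta)\le N$, then $D(n,\delta)\ge D$ for $N<n\le2N$. Apply (4) with $\lambda_n=\pm1/N$ for these $n$ and $\lambda_n=0$ for $n\le N$, where $(1,0)$-validity holds trivially. We have $s\le\frac12N^{-1/2}+4D^{-1/2}\le5D^{-1/2}$, which proves the second claim. ∎

### Proof of Theorem 2(b)

Split $Z$ into $N^3$ cells of equal $Q$-probability. Under $Q^\infty$, the first $2N$ observations lie in different cells with probability at least $1-2/N$.

**Lemma 7.** *Let $D:=D(2N,\delta)\le N/26000$. There is a random choice of symmetric functions $h_n:Z^n\to[-1,1]$, $N<n\le2N$, with two properties.*

*(i) With probability at least $1-e^{-N}$, we have $|\int h_n\,dR^n|\le\delta$ for all these $n$ and all probability measures $R$.*

*(ii) For any fixed $\zeta_1,\dots,\zeta_{2N}$ in different cells and any $a\in(0,1]$, the probability that $N^{-1}\sum_nh_n\ge a/6$ is at least $0.16\,e^{-37a^2D}$.*

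*Proof.* Put $j:=36D$, $t_n:=\binom nj$ and $x:=N/D\ge26000$. By the definition of $D$ we have $\delta>(20x)^{-4D}$. Also $N\le(20x)^D$. So for $n\ge N$,
$$t_n\ge(x/36)^{36D}\ge(20x)^{18D}\ge N^6\delta^{-3}.\tag{8}$$

Attach an independent $G_T\sim N(0,1)$ to each set $T$ of $j$ cells. Let $\phi(u):=\max(-1,\min(1,u/3))$. If $\zeta_1,\dots,\zeta_n$ occupy a set $A$ of $n$ different cells, put
$$U_n:=t_n^{-1/2}\sum_{T\subseteq A}G_T,\qquad h_n:=\phi(U_n).$$
Otherwise put $h_n:=0$.

*(i)* The integral $\Psi_n(q):=\int h_n\,dR^n$ depends on $R$ only through the vector $q=(q_i)$ of cell probabilities. For fixed $q$ it is an odd function of $(G_T)$, and so has mean zero. Its partial derivative in $G_T$ is at most $\pi_T/(3\sqrt{t_n})$ in absolute value, where
$$\pi_T:=n!\sum_{A\supseteq T,\ |A|=n}\ \prod_{i\in A}q_i .$$

Put $m_i:=nq_i$, $r_i:=m_i/(1+m_i)$ and $\chi:=\sum_ir_i^2$. We have $\sum_im_i=n$, $n!\le e\sqrt n\,(n/e)^n$ and $m_i-\log(1+m_i)\ge r_i^2/2$. Therefore
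$$\pi_T\le\frac{n!}{n^n}\prod_{i\in T}m_i\prod_{i\notin T}(1+m_i)\le e\sqrt n\,\prod_{i\in T}r_i\,\prod_i(1+m_i)e^{-m_i}\le e\sqrt n\,e^{-\chi/2}\prod_{i\in T}r_i .$$
Hence $\sum_T\pi_T^2\le e^2n\,e^{-\chi}\chi^j/j!\le e^2n$. By (8), $\Psi_n(q)$ is $L$-Lipschitz in $(G_T)$ with $L^2\le2\delta^3/N^5$. The Gaussian concentration inequality gives
$$\mathbb P(|\Psi_n(q)|>\delta/2)\le2e^{-\delta^2/(8L^2)}\le2e^{-N^5/(16\delta)}.$$

Next, $|\Psi_n(q)-\Psi_n(q')|\le2N\|q-q'\|_1$. The simplex has a $\delta/(4N)$-net in $\|\cdot\|_1$ with at most $(1+8N/\delta)^{N^3}\le e^{9N^4/\delta}$ points. So (i) fails with probability at most $2N\exp((9N^4-N^5/16)/\delta)\le e^{-N}$.

*(ii)* For the fixed observations, $W_n:=\sqrt{t_n}\,U_n$, $N<n\le2N$, is a centred Gaussian process with independent increments and variances $t_n$. Let $\Lambda$ be the density of the law of $(U_n+a)_n$ with respect to that of $(U_n)_n$. Since $1-t_{n-1}/t_n=j/n$,
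$$\log\mathbb E\Lambda^2=a^2\Bigl(1+\sum_{n=N+2}^{2N}\frac{(\sqrt{t_n}-\sqrt{t_{n-1}})^2}{t_n-t_{n-1}}\Bigr)\le a^2\Bigl(1+\sum_{n=N+2}^{2N}\frac jn\Bigr)\le37a^2D .$$

By symmetry, $\sum_n\phi(U_n)\ge0$ with probability at least $1/2$. Each $U_n$ is standard Gaussian, so by Markov's inequality at least half of the $U_n$ lie in $[-2,2]$ with probability at least $0.9$. Adding $a$ increases $\phi$ by $a/3$ on $[-2,2]$ and never decreases it. Hence $N^{-1}\sum_n\phi(U_n+a)\ge a/6$ with probability at least $0.4$.

Thus the event $E$ in (ii) has $\mathbb E(\Lambda\mathbb I_E)\ge0.4$. The Cauchy–Schwarz inequality gives $\mathbb P(E)\ge0.16/\mathbb E\Lambda^2$. ∎

Averaging (ii) over the observations and removing the exceptional event in (i), we find for each $a$ a non-random choice of the $h_n$ that satisfies the bound in (i) and
$$Q^\infty\Bigl(N^{-1}\sum_nh_n\ge a/6\Bigr)\ge0.16(1-2/N)e^{-37a^2D}-e^{-N}\ge0.1\,e^{-37a^2D}.\tag{9}$$

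Let $C:=37\cdot144/\rho^2$, $D\le N/C$ and $\eta\le\rho/12$; note that $C>26000$. Take $a:=12\eta/\rho$ and use these $h_n$ in (5). The average distortion is at least $2\eta$ with probability at least $0.1e^{-C\eta^2D}$. By (7), the average of $\operatorname{err}_n-f_n$ is below $-\eta$ with probability at most $e^{-2\eta^2N}$.

If $\eta^2N\ge3$, the latter probability is at most $e^{-3}e^{-C\eta^2D}$. The probability in Theorem 2(b) is then at least $0.05e^{-C\eta^2D}$. If $\eta^2N<3$, apply this to $\sqrt{3/N}\le\rho/12$ in place of $\eta$, which gives the lower bound $0.05e^{-3}$. ∎

### Proof of Theorem 3

*Sufficiency.* Put $D_n:=D(n,\delta_n)$. By Theorem 2(a) and (4),
$$\mathbb P\Bigl(\Bigl|\frac{\operatorname{Err}_N}{N}-\epsilon\Bigr|>\frac1N\sum_{n\le N}\sqrt{\delta_n}+\eta\Bigr)\le2e^{-\eta^2/(2s_N^2)},\qquad s_N:=\frac1{2\sqrt N}+\frac1N\Bigl(\sum_{n\le N}\frac{8n}{D_n}\Bigr)^{1/2}.$$
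If $\ell_n/\log n\to\infty$, then $\delta_n\to0$ and, by (6), $D_n\to\infty$. So $s_N\to0$, which gives convergence in probability.

If $\ell_n/(\log n\log\log n)\to\infty$, then $D_n/\log\log n\to\infty$ and $s_N^2=o(1/\log\log N)$. The bounds are then summable along $N=\lceil(1+\eta)^i\rceil$. The Borel–Cantelli lemma and the monotonicity of $\operatorname{Err}_N$ give almost sure convergence, since $\eta$ is arbitrary.

*Necessity, in probability.* Suppose $\ell_n/\log n\not\to\infty$. By monotonicity, $\ell_{2^{k+1}}=O(k)$ along an infinite set of $k$. By (6), $D(2^{k+1},\delta_{2^{k+1}})$ is bounded along this set. For its large elements apply (9) with $N=2^k$, $\delta=\delta_{2N}$ and $a=1$. The resulting $h_n$ have $\sup_P|\mathbb E_Ph_n|\le\delta_{2N}\le\delta_n$, and $\mathbb P(\bar h_k\ge1/6)$ is bounded away from zero.

*Necessity, almost surely.* Suppose $\ell_n/(\log n\log\log n)\not\to\infty$. Take $\mathcal K$ from Lemma 3, with finitely many elements removed. By (6), $D(2^{k+1},\delta_{2^{k+1}})\le B\log k$ on $\mathcal K$ for some $B\ge1$. Put $a:=(37B)^{-1/2}$.

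Make the random choice of Lemma 7 independently for each $k\in\mathcal K$, with $N=2^k$ and $\delta=\delta_{2N}$. With positive probability the bound in (i) holds for all $k\in\mathcal K$.

For $Q^\infty$-almost every data sequence, (ii) applies for all large $k\in\mathcal K$, because $\sum_k2/2^k<\infty$. Given such a sequence, the events $\bar h_k\ge a/6$ are independent, and eventually have probabilities at least $0.16/k$. So infinitely many of them occur almost surely.

By Fubini's theorem there is one choice of the $h_n$ that satisfies all the bounds in (i) and has $\bar h_k\ge a/6$ infinitely often, $Q^\infty$-almost surely. ∎

### Proof of Corollary 1

For these $\epsilon_n$ we have $\mathbb Eg_n=0$, so Lemma 6 with $d=0$ gives $(0,8n)$-validity. Apply (4) with $\lambda_n=\pm1/n$; then $s\le\pi/\sqrt{24}+\sqrt{8H_N}\le4\sqrt{H_N}$. Almost sure convergence along $N=2^k$ follows from the Borel–Cantelli lemma. Between consecutive powers of $2$ the sum changes by at most $1$. ∎

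### Proof of Theorems 4(a) and 5: sufficiency

Fix $P$; constants may depend on it and on the design. Write TV for total variation distance.

We use the following central limit theorem (see [5, Section 19] and [2]). Let IID random vectors have mean zero, identity covariance and all moments finite, and let the sum of some fixed number of them have a density. Then the sum of $r$ of them is within $O(r^{-1/2})$ of $N(0,rI)$ in TV.

**Lemma 8.** *In the MVA model, and in the Gauss linear model with a regular design, there are $c,C,\gamma>0$ and a process $X_0=0,X_1,\dots$ in some $\mathbb R^p$ with independent increments such that:*

*(i) $X_n$ and $S_n$ are functions of each other;*

*(ii) for $|u|\le c$ we have $\mathbb Ee^{u\cdot X_n}\le e^{Cn|u|^2}$, and reweighting the law of $\zeta_1,\dots,\zeta_n$ proportionally to $e^{u\cdot X_n}$ gives a law in the model;*

*(iii) $X_n-X_m$ is within $Cn^{-\gamma}$ of $N(0,(n-m)I)$ in TV whenever $0\le m\le n-n^{1-\gamma}$.*

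*Proof.* In the MVA model, transform $\zeta_i$ affinely to $w_i\sim N(0,I_{K+1})$. Let $X_i-X_{i-1}$ have the coordinates $w_{ia}$, $w_{ia}w_{ib}$ for $a<b$, and $(w_{ia}^2-1)/\sqrt2$. Then (i) is clear. The increments are IID, with mean zero, identity covariance and a moment generating function finite near $0$. A small tilt of $w_i$ is again a non-singular Gaussian vector, so (ii) holds. The sample mean and sample covariance of $K+2$ observations have a joint density, so (iii) holds with $\gamma=1/3$.

In the Gauss linear model put $e_i:=\xi_i/\sigma$ and
$$X_n:=\sum_{i\le n}\bigl(V^{-1/2}\mathbf z_ie_i,\ (e_i^2-1)/\sqrt2\bigr).$$
This is an invertible affine function of $(\sum y_i\mathbf z_i,\sum y_i^2)$, which gives (i). A small tilt changes the common variance of the $e_i$ and shifts their means by a linear function of $\mathbf z_i$. Also $\log\mathbb Ee^{ae_i+b(e_i^2-1)}\le a^2+2b^2$ for $|b|\le1/4$. With regularity this gives (ii).

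For (iii) let $\gamma:=\min(\gamma_0/2,1/3)$ and $r:=n-m$; we may assume $n$ is large. The increment is distributed as
$$\bigl(B^{1/2}Y,\ (|Y|^2+\chi-r)/\sqrt2\bigr),$$
where $Y\sim N(0,I_{K+1})$ and $\chi\sim\chi^2_{r-K-1}$ are independent, and $B=r(I+O(n^{-\gamma}))$ by regularity. Given $Y$, the central limit theorem puts the last coordinate within $O((1+|Y|^2)r^{-1/2})$ of $N(0,r)$ in TV. Moreover, $N(0,B)$ is within $O(n^{-\gamma})$ of $N(0,rI)$. Since $r^{-1/2}\le n^{-\gamma}$, (iii) follows. ∎

**Lemma 9.** *Let $Y\sim N(0,I_p)$ and $0<a\le0.3$. There are $\nu\in(0,1/2)$ and $b_J\to0$, depending only on $p$ and $a$, with the following property. If $J$ is a positive integer, $|\varphi|\le1$, and $|\mathbb E\varphi(Y+u)|\le2^{1-J}$ for all $|u|\le a\sqrt J$, then*
$$|\mathbb E(\varphi(Y)w(Y)^2)|\le b_J\,\mathbb Ew(Y)^2$$
*for every polynomial $w$ of degree at most $\nu J$.*

*Proof.* Let $\hat\varphi_{\mathbf m}$, $\mathbf m\in\{0,1,\dots\}^p$, be the coefficients of $\varphi$ in the orthonormal Hermite basis. Let $\varphi_j$ be the component of degree $j$. Then
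$$\mathbb E\varphi(Y+u)=\sum_jG_j(u),\qquad G_j(u):=\sum_{|\mathbf m|=j}\hat\varphi_{\mathbf m}\frac{u^{\mathbf m}}{\sqrt{\mathbf m!}},\qquad|G_j(u)|\le\frac{|u|^j}{\sqrt{j!}} .$$
For $|u|\le a\sqrt J$ and $j>J$ the last bound is at most $(a\sqrt e)^j\le2^{-j}$. So $|\sum_{j\le J}G_j(u)|\le3\cdot2^{-J}$ on this ball. Lemma 4, applied along each ray, gives
$$\sup_{|u|\le1}|G_j(u)|\le3\cdot2^{-J}(eJ/j)^{2j}(a\sqrt J)^{-j},\qquad1\le j\le J.$$

The $p^j$ ordered partial derivatives of $G_j$ of order $j$ have sum of squares $j!\,\|\varphi_j\|^2$. By the polarization inequality, each is at most $j^j\sup_{|u|\le1}|G_j(u)|$ in absolute value. Hence
$$\|\varphi_j\|\le(epj)^{j/2}\sup_{|u|\le1}|G_j(u)|\le3\cdot2^{-J}(C_1J/j)^{2j}$$
for some $C_1=C_1(p,a)\ge e$. The right-hand side increases in $j\le J$. Also $\|\varphi_0\|\le2^{1-J}$.

Gaussian hypercontractivity [14, Chapter 5] says that $\|w^2\|\le3^{\deg w}\|w\|^2$ for polynomials $w$. Since $w^2$ has degree at most $2\nu J$, we may take
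$$b_J:=3\cdot2^{-J}(2\nu J+1)\bigl(C_1/(2\nu)\bigr)^{4\nu J}3^{\nu J}.$$
This tends to $0$ if $\nu$ is small enough. ∎

Suppose $\delta_n\to0$. Let $N=2^k$ be large and put $J:=\lfloor\min(\ell_N,\sqrt{\log N})\rfloor$, so that $J\to\infty$ with $k$.

*Step 1: the distortions satisfy Lemma 9.* For $n\in I_k$ write $g_n=\varphi^n(X_n/\sqrt n)$ with $\varphi^n:\mathbb R^p\to[-1,1]$. By Lemma 8(ii) and the bound on the defect, for $|u|\le\sqrt J$,
$$\bigl|\mathbb E\bigl(g_ne^{u\cdot X_n/\sqrt n}\bigr)\bigr|\le\delta_ne^{C|u|^2}.$$
By Lemma 8(ii), (iii) and the Cauchy–Schwarz inequality, replacing $X_n/\sqrt n$ by $Y$ changes this expectation by at most $C'n^{-\gamma/2}e^{C'|u|^2}$, for a constant $C'\ge C$. Both $\delta_n$ and $C'n^{-\gamma/2}$ are at most $e^{-J}$. Therefore
$$|\mathbb E\varphi^n(Y+u)|=e^{-|u|^2/2}\,\bigl|\mathbb E\bigl(\varphi^n(Y)e^{u\cdot Y}\bigr)\bigr|\le2e^{-J+C'|u|^2}.$$
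Fix $a\in(0,0.3]$ with $C'a^2\le1/4$. Since $e^{-3/4}<1/2$, Lemma 9 applies to every $\varphi^n$. Put $D:=\lfloor\nu J\rfloor\ge1$.

*Step 2: comparison with Brownian motion.* Let $I\subseteq I_k$, and split it into residue classes modulo $r:=\lceil N/D\rceil\le2N/D$. Each class $n_1<n_2<\cdots$ has at most $D$ elements; put $n_0:=0$. By Lemma 8(iii), $(X_{n_i})_i$ is within $CDN^{-\gamma}$ in TV of $(W_{n_i})_i$, where $W$ is a standard Brownian motion in $\mathbb R^p$.

Let $v$ be a function of $W_{n_i}$ with $\|v\|=1$, and let $w$ be its projection on the polynomials of degree at most $D$. Conditioning on $W_{n_{i-1}}$ keeps the Hermite components orthogonal and multiplies the squared norm of the component of degree $j$ by $(n_{i-1}/n_i)^j$. Since $n_{i-1}/n_i\le1-1/(2D)$,
$$\|v-\mathbb E(v\mid W_{n_{i-1}})\|^2\ge(1-e^{-1/2})\|v-w\|^2\ge\tfrac13\|v-w\|^2 .$$
By Lemma 9 and the last display in the proof of Lemma 6,
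$$\bigl|\mathbb E\bigl(\varphi^{n_i}(W_{n_i}/\sqrt{n_i})\,v^2\bigr)\bigr|\le b_J+2\|v-w\|.$$
So (2) holds for the chain $(W_{n_i})_i$ with $b=b_J$ and $\kappa=12$.

*Step 3: conclusion.* Apply Lemma 1 to this chain with all weights equal to $\lambda r/N$. Return from $W$ to $X$, and use Jensen's inequality to average over the $r$ classes. This gives
$$\mathbb E\exp\Bigl(\frac\lambda N\sum_{n\in I}g_n\Bigr)\le\exp\Bigl(2|\lambda|b_J+\frac{24\lambda^2}{D}\Bigr)+CDN^{-\gamma}e^{2|\lambda|}.$$
Fix $\eta\in(0,1)$ and take $\lambda=\pm\eta D/96$. For large $k$ we have $b_J\le\eta/4$, and the last term is at most $1$ because $D\le\sqrt{\log N}$. Hence, uniformly in $I$,
$$\mathbb P\Bigl(\Bigl|\frac1N\sum_{n\in I}g_n\Bigr|\ge\eta\Bigr)\le4e^{-\eta^2D/384}.$$

Use this for $O(1/\eta)$ initial segments of $I_k$ whose end-points are at most $\eta N$ apart. We get $\mathbb P(M_k\ge2\eta)=O(\eta^{-1}e^{-\eta^2D/384})$, which tends to $0$. If $\ell_n/\log\log n\to\infty$, then $D/\log k\to\infty$ and these probabilities are summable in $k$. Lemma 2 completes the proof. ∎

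### Proof of Theorems 4(a) and 5: necessity

We start with three facts that hold in all three models with Gaussian noise.

First, let $R_n$ be the residual sum of squares of the least-squares fit to the first $n$ observations. It is a function of $S_n$. Given the explanatory vectors, $R_n/\sigma^2$ is chi-squared with between $n-K-1$ and $n$ degrees of freedom, and is independent of $\sum_{i\le n}y_i\mathbf z_i$. Let $A_n$ be a linear function of that sum, with coefficients depending on the explanatory vectors and with conditional variance at least $\sigma^2$. Then, conditionally and hence unconditionally,
$$h_n:=\sin(\omega A_n)\,\mathbb I_{R_n\ge n/2}\quad\text{satisfies}\quad|\mathbb Eh_n|\le e^{-\omega^2\sigma^2/2}\,\mathbb P(\sigma^2\chi_n^2\ge n/2).\tag{10}$$

Second, let $P_0$ have $\alpha=0$, $\boldsymbol\beta=0$ and $\sigma=1$. Under $P_0$ the $y_i$ are IID $N(0,1)$ and independent of the explanatory vectors. Almost surely $R_n\ge n/2$ for all large $n$, by the Borel–Cantelli lemma.

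Third, call a number *favourable* if it is within $\pi/6$ of $\pi/2$ modulo $2\pi$. A Gaussian variable with any mean and variance at least $1$ is favourable with probability at least an absolute constant $c_0>0$. Within $\pi/6$ of a favourable number the sine is at least $1/2$.

Now let $N=2^k$, $0<\theta\le1/2$ and $\ell_{2N}\le N/2$. For $N<n\le(1+\theta)N$ use (10) with
$$A_n:=N^{-1/2}\sum_{i\le n}y_i,\qquad\omega^2:=16\max(1,\ell_{2N}).$$
If $\sigma^2\ge1/8$, the first factor in the bound (10) is at most $\delta_{2N}$. Otherwise the second is at most $\mathbb P(\chi_n^2\ge4n)\le e^{-n/2}\le\delta_{2N}$. So $\sup_P|\mathbb E_Ph_n|\le\delta_n$.

Define $A_N$ by the same formula. Let $E_k$ be the event that $\omega A_N$ is favourable and $\omega|A_n-A_N|\le\pi/6$ for $N<n\le(1+\theta)N$. A real Brownian motion $W$ stays in $[-\pi/6,\pi/6]$ up to time $T$ with probability at least $e^{-9T/2}$; this follows by stopping the martingale $e^{9t/2}\cos3W_t$. Therefore, under $P_0$,
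$$\mathbb P(E_k\mid y_1,\dots,y_{3N/4})\ge c_0e^{-9\theta\omega^2/2}.$$
The events $E_j$ with $j<k$ are determined by $y_1,\dots,y_{3N/4}$. Almost surely, for all large $k$, the event $E_k$ implies $\bar h_k\ge\theta/4$.

If $\delta_n\not\to0$, use all large $k$ and $\theta=1/2$. Then $\omega$ is bounded, so $\bar h_k\not\to0$ in probability.

If $\ell_n/\log\log n\not\to\infty$, use the large $k$ in the set $\mathcal K$ of Lemma 3. There $\omega^2=O(\log k)$, so for a small fixed $\theta$ the conditional probabilities are at least $c_0/k$. By Lévy's conditional Borel–Cantelli lemma, infinitely many $E_k$ occur almost surely. ∎

### Proof of Theorems 4(b) and 6

*Sufficiency.* Let $\delta_n=0$. By the sufficiency of $S_n$, choose one version of $g_n$ for the whole model; it has mean zero under every $P$.

The Gauss linear model is an exponential family with natural statistic $(\sum y_i\mathbf z_i,\sum y_i^2)$ and an open set of natural parameters. By completeness, $g_n=0$ almost surely.

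In the IID–Gauss model fix $\alpha,\boldsymbol\beta,\sigma$. The function $\mathbb E(g_n\mid\mathbf x_1,\dots,\mathbf x_n)$ is bounded and symmetric, and has zero integral under every $R^n$. By Lemma 5, applied on $\mathbb R^K$ with $d=n$ and $\delta=0$, it vanishes identically. The Gauss linear case, applied to each design, gives $g_n=0$ almost surely.

In both models Lemma 2 now applies.

*Necessity.* Suppose all $\delta_n>0$. For $N=2^k$, $k\ge1$, and $n\in I_k$ use (10) with
$$A_n:=\frac{\sum_{i\le n}x_{i,1}y_i}{\max_{i\le n}|x_{i,1}|},\qquad\omega=\omega_k:=\sqrt{2/\delta_{2N}},$$
putting $h_n:=0$ if the maximum is zero. This is a function of $S_n$ in both models. By Markov's inequality,
$$|\mathbb Eh_n|\le2\sigma^2e^{-\omega^2\sigma^2/2}\le2/\omega^2\le\delta_n .$$

For the design of Theorem 4(b) we have $A_n=y_1$. Under $P_0$ the number $\omega_ky_1$ is favourable with probability at least $c_0$. So $\liminf_k\mathbb P(\bar h_k\ge1/2)\ge c_0$.

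In the IID–Gauss model put $L_0:=1$ and $L_k:=4^k\omega_kL_{k-1}$. Choose $P_0$ so that $x_{i,1}=L_j$ with probability $2^{-j}$, $j\ge1$. Consider the event that exactly one $i\le2N$ has $x_{i,1}\ge L_k$ and that this index, $i^*$, is at most $N$. Its probability is $2(1-2/N)^{2N-1}\to2e^{-4}$. On this event, for all $n\in I_k$,
$$\omega_k|A_n-y_{i^*}|\le4^{-k}\sum_{i\le2N}|y_i|,$$
and the right-hand side tends to $0$ in mean. Given the explanatory vectors, $\omega_ky_{i^*}$ is favourable with probability at least $c_0$. Hence $\liminf_k\mathbb P(\bar h_k\ge1/2)\ge2e^{-4}c_0>0$. ∎

## References

1. A. N. Angelopoulos, R. F. Barber and S. Bates. *Theoretical Foundations of Conformal Prediction*. arXiv:2411.11824.
2. V. Bally and L. Caramellino. Asymptotic development for the CLT in total variation distance. *Bernoulli* 22 (2016), 2442–2485.
3. R. F. Barber, E. J. Candès, A. Ramdas and R. J. Tibshirani. Predictive inference with the jackknife+. *Ann. Statist.* 49 (2021).
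4. I. Berkes and E. Csáki. A universal result in almost sure central limit theory. *Stochastic Process. Appl.* 94 (2001).
5. R. N. Bhattacharya and R. Ranga Rao. *Normal Approximation and Asymptotic Expansions*. Wiley, 1976.
6. P. Borwein and T. Erdélyi. *Polynomials and Polynomial Inequalities*. Springer, 1995.
7. A. Dembo, A. Kagan and L. A. Shepp. Remarks on the maximum correlation coefficient. *Bernoulli* 7 (2001).
8. B. Efron and C. Stein. The jackknife estimate of variance. *Ann. Statist.* 9 (1981).
9. J. Fan, B. Jiang and Q. Sun. Hoeffding's lemma for Markov chains and its applications to statistical learning. arXiv:1802.00211.
10. I. Gibbs and E. J. Candès. Adaptive conformal inference under distribution shift. *NeurIPS*, 2021.
11. Y. Gui, R. F. Barber and C. Ma. The cost of enforcing long-run coverage: a phase transition in online conformal prediction. arXiv:2611.21542.
12. A. Guillin, C. Léonard, L. Wu and N. Yao. Transportation-information inequalities for Markov processes. *Probab. Theory Related Fields* 144 (2009).
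13. P. R. Halmos. The theory of unbiased estimation. *Ann. Math. Statist.* 17 (1946).
14. S. Janson. *Gaussian Hilbert Spaces*. Cambridge University Press, 1997.
15. S. Janson. Tensor norms on ordered normed spaces, polarization constants, and exchangeable distributions. arXiv:1811.02450.
16. T. Lardy and M. F. Pérez-Ortiz. Anytime-valid tests of group invariance through conformal prediction. arXiv:2401.15461.
17. R. Liang and R. F. Barber. Algorithmic stability implies training-conditional coverage for distribution-free prediction methods. arXiv:2311.04295.
18. R. J. Tibshirani, R. F. Barber and A. Ramdas. Conformal prediction through the lens of hypothesis testing: universality, impossibility, and optimality. arXiv:2608.27310.
19. V. Vovk. Universality of conformal prediction under the assumption of randomness. arXiv:2502.19254.
20. V. Vovk. Inductive randomness predictors. arXiv:2503.02803.
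21. V. Vovk, A. Gammerman and G. Shafer. *Algorithmic Learning in a Random World*, second edition. Springer, 2022.
22. V. Vovk, I. Nouretdinov and A. Gammerman. On-line predictive linear regression. *Ann. Statist.* 37 (2009), 1566–1590; extended version arXiv:math/0511522.
23. L. Wu. A deviation inequality for non-reversible Markov processes. *Ann. Inst. H. Poincaré Probab. Statist.* 36 (2000).
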